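\documentclass[prd,notitlepage,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\mR}{\mathcal{R}}
\newcommand{\mT}{\mathcal{T}}
\newcommand{\mW}{\mathcal{W}}
\newcommand{\lb}{\bar\lambda}
\newcommand{\pR}{p_{\rm R}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Closed-form absorption rates and a sharp bound on superradiance\\
for Kerr-Newman-de Sitter black holes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The absorption rate of a massless field with spin and charge by a Kerr-Newman-de Sitter black hole is known exactly as a ratio of Wronskians of local Heun functions.
For modes with a potential barrier, we prove that this ratio equals an elementary function of one barrier integral, evaluated at a separation constant that lies in an explicit interval.
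The length of the interval does not depend on the frequency, the multipole or the field charge, and is less than $3/4$ for the conformally coupled scalar.
As applications, we obtain two-sided bounds on the greybody factor, the sharp bound of $100\%$ on scalar superradiant amplification, and an explicit lower bound on the Wronskian in the Green function.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

The fraction of an incident wave that a black hole absorbs fixes its Hawking spectrum and the strength of its superradiance.
On the Kerr-Newman-de Sitter (KNdS) background, Suzuki, Takasugi and Umetsu reduced the Teukolsky equation to the Heun equation and expressed the absorption rate by an infinite series~\cite{STU1,STU2}.
Building on Hatsuda's work on quasinormal modes~\cite{Hatsuda}, Motohashi and Noda solved the scattering problem in terms of Wronskians of local Heun functions~\cite{MN} (see also \cite{Gregory}).
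Their formulae can be evaluated to any precision for given parameters.
However, they do not show how large the result is, or even that the denominators are nonzero.

Several approaches address parts of this question.
The absorption rate is a function of one monodromy trace~\cite{Castro,NC,CN,NMLC}, and the connection coefficients can be written in terms of conformal blocks~\cite{Bonelli,LN}.
These representations have been made explicit by expanding in a small parameter, recently for KNdS quasinormal modes~\cite{Furugori} and for superradiance~\cite{Gartlan}.
The WKB barrier formula~\cite{Kemble} is explicit but asymptotic.
Transfer-matrix estimates~\cite{Visser,BNV} are rigorous, but bound the transmission from one side only.
As for the denominators, Casals and Teixeira da Costa excluded real zeros in part of the superradiant range of Kerr-de Sitter~\cite{CT}.
Hintz then proved mode stability on all subextremal Kerr-de Sitter backgrounds for a range of scalar masses that includes conformal coupling~\cite{Hintz}.
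His theorem is qualitative and concerns uncharged black holes.

In this paper we show that the exact absorption rate of a mode with a potential barrier is
\be \label{intro}
\mT_s=\frac{N_s}{\cosh\big(|\beta_+|+|\beta_c|+2I(\nu)\big)+\cosh(\beta_++\beta_c)},
\qquad \lb-c_-v\le\nu\le\lb+c_+v .
\ee
Here $\beta_+$ and $\beta_c$ are the frequencies relative to the two horizons, divided by twice the horizon temperatures.
The numerator is $2\sinh\beta_+\sinh\beta_c$ for bosons and $2\cosh\beta_+\cosh\beta_c$ for fermions.
The function $I$ is the classical barrier integral, $\lb$ is a shifted separation constant, $v<1$ depends only on the black hole, and $c_\pm$ depend only on the spin.
The precise hypothesis is given in \S\ref{ssec:main}.
No parameter is assumed to be large or small.
In particular, every superradiant mode of the charged scalar field is covered, on every subextremal KNdS black hole.

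We take the reduction to a monodromy trace from \cite{Castro,NC,CN,NMLC}.
The new step is to bound this trace from both sides, by working on a circle in the complex $r$ plane on which the logarithmic derivative of the classical momentum has a universal bound.

The paper is arranged as follows.
In \S\ref{sec:sol} we turn the radial equation into a Hill equation on this circle and estimate its coefficients.
In \S\ref{sec:scat} we bound the trace and derive \eqref{intro}.
In \S\ref{sec:app} we apply the result to the greybody factor, superradiance and the Green function.
We conclude in \S\ref{sec:con}.

\section{Exact reduction of the Teukolsky equation}
\label{sec:sol}

We fix the notation in \S\ref{ssec:knds} and derive the Hill equation in \S\ref{ssec:hill}.
The estimates on its coefficients are proved in \S\ref{ssec:mom} under a barrier condition, which we simplify in \S\ref{ssec:ang}.

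\subsection{Kerr-Newman-de Sitter spacetime}
\label{ssec:knds}

We follow the conventions of \cite{MN}.
A black hole with mass $M$, rotation parameter $a$, charge $Q$ and cosmological constant $\Lambda>0$ has the horizon function
\be
\Delta(r)=-\frac{\Lambda}{3}r^4+(1-\alpha)r^2-2Mr+a^2+Q^2,\qquad \alpha=\frac{\Lambda a^2}{3}.
\ee
We assume four distinct real roots $r'_-<0\le r_-<r_+<r'_+$.
Scattering takes place in the exterior interval $[r_+,r'_+]$.
The function $\Delta$ is also nonnegative on $[r'_-,r_-]$, which we call the inner interval.

Put $\sigma=r_++r_-=-(r'_++r'_-)$, $b=r_+r_-$ and $b'=-r'_+r'_-$.
Expanding $\Delta=\frac{\Lambda}{3}(r^2-\sigma r+b)(b'-\sigma r-r^2)$ gives
\be \label{coef}
1-\alpha=\frac{\Lambda}{3}(b'+\sigma^2-b),\qquad
2M=\sigma\Big[1-\alpha-\frac{\Lambda}{3}(r_+^2+r_-^2)\Big],\qquad
a^2+Q^2=\frac{\Lambda}{3}bb' .
\ee
We define two positive numbers
\be \label{uv}
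u=\frac{\Lambda}{3}(r_+-r_-)(r'_+-r'_-),\qquad
v=\frac{\Lambda}{3}(r'_+-r_+)(r_--r'_-).
\ee
They satisfy $u+2v=\frac{\Lambda}{3}(2b'-2b-\sigma^2)$, so that
\be \label{uvid}
1-\alpha=v+\frac u2+\frac{\Lambda\sigma^2}{2}.
\ee
In particular $v<1$ and $\alpha<1$.

\subsection{Transformation into a Hill equation}
\label{ssec:hill}

For spin $s\in\frac12\mathbb Z$, charge $e$, real frequency $\omega$, azimuthal number $m$ and real separation constant $\lambda$, the radial equation is~\cite{STU2,MN}
\be \label{teu}
\Big[\Delta^{-s}\frac{d}{dr}\Delta^{s+1}\frac{d}{dr}+\frac{J^2-isJ\Delta'}{\Delta}+2isJ'
-\frac{2\Lambda}{3}(s+1)(2s+1)r^2+2s(1-\alpha)-\lambda\Big]R=0,
\ee
where
\be
J(r)=(1+\alpha)[\omega(r^2+a^2)-am]-eQr\equiv j_2r^2+j_1r+j_0 .
\ee
It describes $|s|\le2$ when $Q=0$, and $|s|\le\frac12$ for any $Q$.
The case $s=0$ is the conformally coupled scalar.

With $\psi=\Delta^{(2s+1)/4}R$, $dX=dr/\sqrt\Delta$ and $k=-iJ/\sqrt\Delta$, Eq.~\eqref{teu} becomes
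\be \label{liou}
\frac{d^2\psi}{dX^2}=\Big[k^2+2s\frac{dk}{dX}+E-(1-4s^2)V\Big]\psi,\qquad
V=\frac{\Delta'^2}{16\Delta}-\frac{\Delta''}{12},
\ee
with $E=\lambda+\frac13(1-\alpha)(s-1)(2s-1)$.
This is Darboux's elliptic form of the Heun equation.
Since $\lambda-s(1-\alpha)$ is even in $s$~\cite{STU2}, so is $E$.

Under a real M\"obius map $r\mapsto\zeta$, set $\hat\Delta=\Delta\,(d\zeta/dr)^2$ and $\hat J=J\,d\zeta/dr$.
These are polynomials in $\zeta$ of degree at most four and two.
Equation~\eqref{liou} keeps its form, and the numbers \eqref{uv}, formed from the leading coefficient and the roots of the quartic, keep their values.
Both facts are checked directly for translations, dilations and $\zeta=-1/r$.

Define $\rho\in(0,1)$ by $\rho^{-1}-\rho=2\sqrt{u/v}$.
The cross ratios then agree, so we can map $(r_-,r_+,r'_+,r'_-)$ to $(-\rho^{-1},-\rho,\rho,\rho^{-1})$.
This gives
\be
\hat\Delta=\frac v4(\zeta^4+1)-\Big(u+\frac v2\Big)\zeta^2 .
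\ee
The unit circle $\zeta=e^{i\eta}$ encloses the event and cosmological horizons and no other singular point.
On this circle we write
\be
g=-\frac{\hat\Delta}{\zeta^2}=u+v\sin^2\eta,\qquad h=\frac{u\cos^2\eta}{g}\in[0,1].
\ee
Choosing $\sqrt{\hat\Delta}=i\zeta\sqrt g$, we find by substitution
\be
dX=\frac{d\eta}{\sqrt g}\equiv d\tau,\qquad k=-\frac{\hat J}{\zeta\sqrt g},\qquad V=\frac{v-u}{12}-\frac{vh}{4}.
\ee
The variable $\tau$ is real, with period $\tau_0=\oint d\eta/\sqrt g$.
Denoting $d/d\tau$ by a dot, we arrive at the Hill equation
\be \label{hill}
\ddot\psi=U\psi,\qquad U=k^2+2s\dot k+\lb+\epsilon,\qquad \epsilon=(1-4s^2)\frac{vh}{4},
\ee
where
\be \label{lb}
\lb=\lambda+\frac{(1-\alpha)(s-1)(2s-1)}{3}+\frac{(1-4s^2)(u-v)}{12}.
\ee
For $a=0$ and $\Lambda M^2\to0$ we have $u\to0$, $v\to1$ and $\lambda=\ell(\ell+1)-s(s-1)$.
Then $\lb\to(\ell+\frac12)^2$, which is the usual Langer value.

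\subsection{Classical momentum on the circle}
\label{ssec:mom}

We call a number $\nu>0$ \emph{admissible} if the quartic $W_\nu=\nu\Delta-J^2$ is nonnegative at some point of the exterior interval and at some point of the inner interval.
The first requirement says that there is a classical barrier, that is,
\be
\nu\ge\nu_{\rm out}\equiv\inf_{r_+<r<r'_+}J^2/\Delta .
\ee
If $\nu$ is admissible, so is every larger number.
Since $W_\nu<0$ wherever $\Delta<0$, an admissible $W_\nu$ has exactly two roots in each interval, counted with multiplicity.
Let $r_1\le r_2$ be the exterior roots, and define the complete elliptic integral
\be
I(\nu)=\int_{r_1}^{r_2}\frac{\sqrt{\nu\Delta-J^2}}{\Delta}\,dr .
\ee
It is continuous and strictly increasing in $\nu$.

We claim that, for admissible $\nu$, the momentum $p=\sqrt{k^2+\nu}$ has a smooth periodic branch on the circle with $\pR\equiv\re p>0$, and that
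\begin{align}
|\dot p|&\le\sqrt v\,\pR, & |\dot k|&\le\sqrt v\,\pR, \label{key1}\\
h|p|^2&\le\pR^2, & h\nu&\le\pR^2 . \label{key2}
\end{align}

To prove this, consider first any real polynomial $P(\zeta)$ of degree at most two, and put $w=u+v$.
On the circle we can write
\be
P/\zeta=q_0+\sqrt{v/w}\,q_1\cos\eta+i\sqrt{v/u}\,q_2\sin\eta
\ee
with real $q_0,q_1,q_2$.
Because $\rho^{-1}+\rho=2\sqrt{w/v}$, the values of $P/\zeta$ at the four roots of $\hat\Delta$ are
\be
f=q_0+\mu q_1+\mu'q_2,\qquad \mu,\mu'=\pm1 .
\ee
Let $t=\sqrt{v/w}\cos\eta$, and let $\av{\cdot}$ be the average over the four roots with the positive weights $(1+\mu t)/4$.
Then
\be
\av f=q_0+tq_1=\re(P/\zeta),\qquad \av{\mu f}=q_1+tq_0,\qquad \av{\mu'f}=q_2 .
\ee
Differentiating $k_P=P/(\zeta\sqrt g)$ gives
\be
\dot k_P=\frac{\sqrt v}{g}\Big[-\sqrt w\,\sin\eta\,\av{\mu f}+i\sqrt u\,\cos\eta\,\av{\mu'f}\Big].
\ee
Since $w\sin^2\eta+u\cos^2\eta=g$, it follows that
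\be \label{lin}
|\dot k_P|\le\sqrt{v/g}\;\av{|f|}.
\ee
Suppose now that $P\ne0$ and that all four values $f$ are nonnegative.
Then $\re k_P=\av{|f|}/\sqrt g>0$, and
\be \label{pos}
|\dot k_P|\le\sqrt v\,\re k_P,\qquad
|\im k_P|\le\sqrt{v/u}\,|\sin\eta|\re k_P,\qquad
\re k_P\ge\sqrt h\,k_P(\eta_0).
\ee
Here $\eta_0$ is the nearer of the two points $\eta=0,\pi$, where $k_P$ is real.
The second inequality follows from $|q_2|\le\av f$.
The third follows from $q_0\ge0$, which gives $q_0+tq_1\ge|\cos\eta|\,(q_0+\sqrt{v/w}\,q_1\cos\eta_0)$.

For admissible $\nu$, the positions of the roots of $W_\nu$ allow the factorization
\be \label{fac}
\hat J^2-\nu\hat\Delta=P_1P_2,\qquad P_i\propto(\zeta-\zeta_i)(1-\zeta_i'\zeta),\qquad \zeta_i,\zeta'_i\in[-\rho,\rho].
\ee
The constants of proportionality can be taken positive, because the left side is positive at $\zeta=1$.
The values $f_i$ of $P_i/\zeta$ at the four roots of $\hat\Delta$ are then nonnegative.
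Hence \eqref{pos} holds for $k_i\equiv k_{P_i}=|k_i|e^{i\chi_i}$, with $|\chi_i|<\pi/2$.
As $k^2+\nu=k_1k_2$, we can take $p=|p|e^{i\chi}$ with $|p|=\sqrt{|k_1k_2|}$ and $\chi=(\chi_1+\chi_2)/2$.
Concavity of the cosine gives
\be \label{conc}
\cos\chi\ge\tfrac12(\cos\chi_1+\cos\chi_2),\qquad\text{and hence}\qquad \pR\ge\sqrt{\re k_1\re k_2}.
\ee

The four inequalities now follow.
First,
\be
|\dot p/p|\le\tfrac12\big(|\dot k_1/k_1|+|\dot k_2/k_2|\big)\le\tfrac12\sqrt v\,(\cos\chi_1+\cos\chi_2)\le\sqrt v\cos\chi .
\ee
Second, by \eqref{fac} the values of $\hat J/\zeta$ at the roots of $\hat\Delta$ have modulus $\sqrt{f_1f_2}$.
Equation~\eqref{lin}, the Cauchy-Schwarz inequality and \eqref{conc} then give
\be
|\dot k|\le\sqrt{v/g}\,\sqrt{\av{f_1}\av{f_2}}\le\sqrt v\,\pR .
\ee
Third, $|\tan\chi|\le\sqrt{v/u}\,|\sin\eta|$ by \eqref{pos}, so $\cos^2\chi\ge u/g\ge h$.
Finally, \eqref{pos} and \eqref{conc} give $\pR^2\ge h\,p(\eta_0)^2\ge h\nu$, since $k(\eta_0)$ is real.
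This proves \eqref{key1} and \eqref{key2}.

We also need the integral of $p$ over one period.
Define
\be
\beta_+=\frac{2\pi J(r_+)}{|\Delta'(r_+)|}=\frac{\omega-\omega_+}{2T_+},\qquad
\beta_c=\frac{2\pi J(r'_+)}{|\Delta'(r'_+)|}=\frac{\omega-\omega_c}{2T_c},
\ee
where $T_+,T_c$ are the horizon temperatures and $\omega_+,\omega_c$ are the threshold frequencies at which $J$ vanishes on the horizons.
We have $p\,d\tau=i\sqrt{P_1P_2}\,d\zeta/\hat\Delta$.
The square root is analytic in the unit disk cut between $\zeta_1$ and $\zeta_2$.
It is positive to the right of the cut and negative to the left.
When we shrink the contour, the poles at $\zeta=-\rho$ and $\zeta=\rho$ contribute $|\beta_+|$ and $|\beta_c|$, and each side of the cut contributes $I$.
If $J$ vanishes at a horizon, that pole is replaced by an integrable endpoint of the cut.
In all cases
\be \label{Sigma}
\Sigma(\nu)\equiv\oint\pR\,d\tau=|\beta_+|+|\beta_c|+2I(\nu).
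\ee

\subsection{Angular equation and the inner barrier}
\label{ssec:ang}

The requirement on the inner interval is usually automatic.
We show that any $\nu>0$ with $\nu\ge\nu_{\rm out}$ is admissible in each of the following cases:
\be \label{cases}
\text{(i) } a=0;\qquad \text{(ii) } eQ=0;\qquad \text{(iii) } s=0,\ \lambda\text{ is an angular eigenvalue, and }\nu\ge\lambda .
\ee
Let $r_0$ be an exterior point with $W_\nu(r_0)\ge0$.
In case (i), $J(0)=0$ and so $W_\nu(0)\ge0$.
In case (ii), $-r_0$ lies in the inner interval and $W_\nu(-r_0)=W_\nu(r_0)+4M\nu r_0>0$.

In case (iii), the angular equation is~\cite{MN}
\be
\Big[-\frac{d}{dx}(1+\alpha x^2)(1-x^2)\frac{d}{dx}+2\alpha x^2+\frac{(1+\alpha)^2[m-(1-x^2)a\omega]^2}{(1+\alpha x^2)(1-x^2)}\Big]S=\lambda S .
\ee
Multiplying by $S^*$ and integrating shows that $\lambda\ge0$, and that the last term in the bracket is at most $\lambda$ at some $x\in(-1,1)$.
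With $y=a^2x^2$, this implies
\be \label{angineq}
|j_0-j_2y|\le\sqrt{\nu A},\qquad A=a^2-(1-\alpha)y-\frac{\Lambda}{3}y^2\le a^2 .
\ee
Suppose that $W_\nu<0$ on the whole inner interval.
After changing the overall sign of $J$ if necessary, we have $J>\sqrt{\nu\Delta}$ there.
At $r=0$ this gives $j_0>\sqrt{\nu A}$, so \eqref{angineq} forces $j_2>0$.
There are two possibilities.

If $j_1+\sigma j_2\ge0$, take the inner point $\tilde r=\sigma-r_0$.
Then $J(r_0)-J(\tilde r)=(r_0-\tilde r)(j_1+\sigma j_2)\ge0$, so $0<J(\tilde r)\le J(r_0)$.
In the factorization of $\Delta$ above \eqref{coef}, the first factor is the same at both points.
The second is at least as large at $\tilde r$, because $|\tilde r+\sigma/2|\le r_0+\sigma/2$.
Hence $W_\nu(\tilde r)\ge W_\nu(r_0)\ge0$, a contradiction.

If $j_1+\sigma j_2<0$, let $\tilde r$ be the smaller root of $r^2-\sigma r+y$.
Equation~\eqref{coef} gives $\Lambda b'/3\le1$ and thus $y\le a^2\le b$, so $0\le\tilde r\le r_-$.
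Using \eqref{coef} again,
\be
\Delta(\tilde r)-A=Q^2+\frac{\Lambda}{3}\sigma\tilde r\,(r_+^2+r_-^2-\tilde r^2+y)\ge0 .
\ee
Therefore
\be
J(\tilde r)=(j_1+\sigma j_2)\tilde r+j_0-j_2y\le\sqrt{\nu A}\le\sqrt{\nu\Delta(\tilde r)},
\ee
which is again a contradiction.
This proves case (iii).

\section{Scattering problem}
\label{sec:scat}

Let $D$ be half the trace of the monodromy matrix of \eqref{hill} over one period.
This matrix has unit determinant.
We relate $D$ to the absorption rate in \S\ref{ssec:trace}, bound it in \S\ref{ssec:low} and \S\ref{ssec:up}, and state the result in \S\ref{ssec:main}.
The constants that appear are
\be \label{cpm}
(c_-,c_+)=\big(\tfrac14,\tfrac12\big)\quad(s=0),\qquad (c_-,c_+)=(2s^2,8s^2)\quad\big(|s|\ge\tfrac12\big).
\ee

\subsection{Connection coefficients and monodromy}
\label{ssec:trace}

Assume $\beta_+\beta_c\ne0$, and put $B_1=i\beta_+/2\pi$ and $B_2=-i\beta_c/2\pi$.
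The local Heun solutions of \eqref{teu} can be normalized by
\be
R_{01}\simeq\Delta^{B_1},\quad R_{02}\simeq\Delta^{-B_1-s}\quad(r\to r_+),\qquad
R_{11}\simeq\Delta^{B_2},\quad R_{12}\simeq\Delta^{-B_2-s}\quad(r\to r'_+).
\ee
They are related by $R_{0i}=C_{i1}R_{11}+C_{i2}R_{12}$.
The ``in'' and ``up'' solutions are $R_{02}$ and $R_{11}$.
The reflection and absorption rates of \cite{MN} are
\be
\mR_s=\frac{C_{21,s}\,C^*_{21,-s}}{C_{22,s}\,C^*_{22,-s}},\qquad \mT_s=1-\mR_s ,
\ee
and $\mT_s$ is also the greybody factor.
The map $R_{-s}\mapsto\Delta^{-s}R^*_{-s}$ exchanges the two local solutions at each horizon.
Hence $C^*_{21,-s}=C_{12,s}$ and $C^*_{22,-s}=C_{11,s}$, so that $\mT_s=\det C/(C_{11}C_{22})$.

The exponents of $\psi$ at the horizons are $\frac14\pm(B_j+\frac s2)$.
The local monodromies are thus $i\,\mathrm{diag}(e^{i\vartheta_j},e^{-i\vartheta_j})$ with $\vartheta_j=2\pi B_j+\pi s$.
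Taking the trace of their product in a common basis gives
\be
D=-\frac{C_{11}C_{22}\cos(\vartheta_1+\vartheta_2)-C_{12}C_{21}\cos(\vartheta_1-\vartheta_2)}{\det C}.
\ee
This is equivalent to the known formula~\cite{CN,NMLC}
\be \label{TD}
\frac1{\mT_s}=\frac{D+\cosh(\beta_++\beta_c)}{N_s},\qquad
N_s=\begin{cases}2\sinh\beta_+\sinh\beta_c, & s\in\mathbb Z,\\ 2\cosh\beta_+\cosh\beta_c, & s\in\mathbb Z+\frac12 .\end{cases}
\ee

We will use that $D$ is real, for all values of $\beta_+$ and $\beta_c$.
The map $\psi(\tau)\mapsto\psi(-\tau)^*$ changes $s$ into $-s$ in \eqref{hill}, so $D_s^*=D_{-s}$ at fixed real $E$.
The equality $D_s=D_{-s}$ is a form of the Teukolsky-Starobinsky identity~\cite{TP,STU2}, and can be seen as follows.
The function $Y=\exp(-i\int J\,dr/\Delta)\,R$ satisfies $L_sY=EY$, where
\be
L_s=\Delta\partial_r^2+[(s+1)\Delta'+2iJ]\partial_r+\tfrac16(s+1)(2s+1)\Delta''+i(2s+1)J' .
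\ee
For $s>0$, the Leibniz rule gives $\partial_r^{2s}L_{-s}=L_s\partial_r^{2s}$.
Thus $\partial_r^{2s}$ identifies the two solution spaces and their monodromies, unless $E$ is one of the finitely many eigenvalues of $L_{-s}$ on polynomials of degree less than $2s$.
The factor $\psi/Y$ has the same monodromy for $s$ and $-s$.
Hence $D_s=D_{-s}$ for all but finitely many $E$, and for all $E$ by continuity.

\subsection{Lower bound on the trace}
\label{ssec:low}

We show that
\be \label{low}
D\ge\cosh\Sigma(\nu)\qquad\text{if $\nu$ is admissible and }\nu\le\lb-c_-v .
\ee
The method is the standard one of an indefinite quadratic Lyapunov function.
Put
\be
\gamma=\dot k/p,\qquad G=\pR+s\re\gamma .
\ee
Since $p\dot p=k\dot k$, we have $\gamma=(\dot p+\dot k)/(p+k)$.
Here $p+k\ne0$, because $(p+k)(p-k)=\nu$.
So $\re\gamma$ is the derivative of the periodic function $\ln|p+k|$, and
\be \label{meanG}
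\oint G\,d\tau=\Sigma(\nu).
\ee

For a solution of \eqref{hill}, define
\be
F=\re\big(e^{-i\chi}\dot\psi\,\psi^*\big),\qquad \xi=\dot\psi-p\psi,\qquad z=e^{-i\chi}\xi\psi^* .
\ee
Then $F=\re z+|p||\psi|^2$ and $|\dot\psi|^2=|\xi|^2+2|p|\re z+|p|^2|\psi|^2$.
Inserting these and $U=p^2+2sp\gamma+(\lb-\nu+\epsilon)$ into
\be
\dot F=\cos\chi\,|\dot\psi|^2+\re(e^{-i\chi}U)\,|\psi|^2+\dot\chi\,\im z,
\ee
we obtain the identity
\be \label{Fid}
\dot F-2GF=\cos\chi\,\big[|\xi|^2+(\lb-\nu+\epsilon)|\psi|^2\big]+\dot\chi\,\im z-2s\re\gamma\,\re z .
\ee
By \eqref{key1}, both $|\dot\chi|$ and $|\gamma|$ are at most $\sqrt v\cos\chi$.
The last two terms are therefore bounded in modulus by $\sqrt{(1+4s^2)v}\,\cos\chi\,|\xi||\psi|$.
Completing the square gives
\be
\dot F-2GF\ge\cos\chi\,\Big[\lb-\nu+\epsilon-\frac{(1+4s^2)v}{4}\Big]|\psi|^2 .
\ee
The bracket is nonnegative.
Indeed, $\epsilon\ge0$ for $s=0$, while $\epsilon\ge(1-4s^2)v/4$ for $|s|\ge\frac12$.

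A solution with $F(0)>0$ thus has $F(n\tau_0)\ge e^{2n\Sigma}F(0)$ for all $n\ge1$.
Hence the monodromy matrix has spectral radius at least $e^\Sigma>1$.
Its trace is real and its determinant is one, so $|D|\ge\cosh\Sigma$.
This inequality persists when $\lb$ is increased at fixed $\nu$, so $D$ cannot change sign.
Since $D\simeq\cosh(\sqrt{\lb}\,\tau_0)>0$ as $\lb\to\infty$, we obtain \eqref{low}.

\subsection{Upper bound on the trace}
\label{ssec:up}

Next we show that
\be \label{up}
|D|\le\cosh\Sigma(\nu)\qquad\text{if $\nu$ is admissible, }\ \nu\ge\lb+c_+v\ \text{ and }\ \lb\ge c_-v .
\ee
We use a norm with an adjustable weight, in the spirit of \cite{Visser}:
\be
H=\kappa|\psi|^2+\kappa^{-1}|\dot\psi|^2,\qquad \kappa^2=|p|^2+\delta,\qquad \delta=\nu-\lb .
\ee
Its derivative is
\be
\dot H=\frac{\dot\kappa}{\kappa}\big(\kappa|\psi|^2-\kappa^{-1}|\dot\psi|^2\big)+2\re\Big[\frac{\kappa^2+U}{\kappa}\,\psi\dot\psi^*\Big]
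\le\frac{\sqrt{\dot\kappa^2+|\kappa^2+U|^2}}{\kappa}\,H .
\ee
Here $\kappa^2+U=2p(\pR+s\gamma)+\epsilon$.
By \eqref{key1},
\be
\dot\kappa^2\le v\pR^2\frac{|p|^2}{\kappa^2},\qquad
|\kappa^2+U|^2\le4|p|^2G^2+4s^2v\pR^2+4\epsilon(\pR^2+s\re\dot k)+\epsilon^2 .
\ee
It follows that $\dot H\le2GH$, provided that $G\ge0$ and
\be \label{need}
v\pR^2\frac{|p|^2}{\kappa^2}+4s^2v\pR^2+4\epsilon(\pR^2+s\re\dot k)+\epsilon^2\le4\delta G^2 .
\ee

For $s=0$ we have $G=\pR$, $\epsilon=vh/4$ and $v/2\le\delta\le\nu$.
The left side of \eqref{need} equals
\be
(1+h)v\pR^2-\frac{v\delta\pR^2}{\kappa^2}+\frac{v^2h^2}{16}.
\ee
By \eqref{key2}, $h\kappa^2\le2\pR^2$.
The negative term thus has modulus at least $v\delta h/2\ge v^2h/4$, and it absorbs the last term.
What remains is at most $2v\pR^2\le4\delta G^2$.

For $|s|\ge\frac12$ we have $\delta\ge8s^2v$ and $\nu\ge10s^2v$.
Also $\epsilon\le0$, and $|\epsilon|\le s^2v\sqrt h\le s^2v\pR/\sqrt\nu$ by \eqref{key2}.
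Using $1\le4s^2$ in the first term, we bound the left side of \eqref{need} by
\be
\Big(4+4+\frac4{\sqrt{10}}+\frac1{10}\Big)s^2v\pR^2<9.4\,s^2v\pR^2 .
\ee
On the other hand, $p\gamma=\dot k$, $k\gamma=\dot p$ and $|p|^2+|k|^2\ge\nu$.
With \eqref{key1} these give $|\gamma|^2\le2v\pR^2/\nu$, and hence $G\ge(1-1/\sqrt5)\pR>0$.
The right side of \eqref{need} is then at least
\be
32(1-1/\sqrt5)^2s^2v\pR^2>9.7\,s^2v\pR^2 .
\ee

So $\dot H\le2GH$ in both cases.
By \eqref{meanG}, both eigenvalues of the monodromy matrix have modulus at most $e^\Sigma$.
This proves \eqref{up}.

\subsection{Closed formula}
\label{ssec:main}

Put $\nu_\pm=\lb\pm c_\pm v$.
If $\nu_-$ is admissible, then \eqref{low} and \eqref{up} give $\cosh\Sigma(\nu_-)\le D\le\cosh\Sigma(\nu_+)$.
Since $\Sigma$ is continuous and strictly increasing, \eqref{Sigma} and \eqref{TD} yield our main result.

\medskip
\noindent\textbf{Theorem.}
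\emph{Consider any subextremal KNdS black hole, any spin $s\in\frac12\mathbb Z$, any field charge, and any real frequency with $\beta_+\beta_c\ne0$.
Suppose that $\nu_-$ is admissible.
Then $C_{22}\ne0$, and there is exactly one $\nu\in[\nu_-,\nu_+]$ such that}
\be \label{main}
\mT_s=\mT^{\rm cl}_s(\nu)\equiv\frac{N_s}{\cosh\big(|\beta_+|+|\beta_c|+2I(\nu)\big)+\cosh(\beta_++\beta_c)} .
\ee
\emph{In particular, $|\mT_s^{\rm cl}(\nu_+)|\le|\mT_s|\le|\mT_s^{\rm cl}(\nu_-)|$.}
\medskip

By \eqref{cases}, if $a=0$ or $eQ=0$ the hypothesis is simply $\nu_->0$ and $\nu_-\ge\nu_{\rm out}$.
For the scalar field, \eqref{uvid} and \eqref{lb} give
\be \label{num}
\nu_-=\lambda+\frac u4+\frac{\Lambda(r_++r_-)^2}{6}>\lambda\ge0,\qquad \nu_+-\nu_-=\frac{3v}4<\frac34 .
\ee
Case (iii) of \eqref{cases} then applies.
The only hypothesis for a scalar mode is therefore $\nu_-\ge\nu_{\rm out}$, whatever the rotation and the charges.

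As a check, take the Nariai limit $r'_+\to r_+$ with $a=Q=s=0$.
There $v\to0$ and $u\to1$, so the interval closes to the point $\nu=\ell(\ell+1)+\frac5{12}$, and $\Sigma=2\pi\sqrt\nu$.
With $\beta_+=\beta_c=\beta$, Eq.~\eqref{main} becomes $\sinh^2\beta/(\sinh^2\beta+\cosh^2\pi\sqrt\nu)$.
This is the transmission coefficient of the P\"oschl-Teller potential that governs this limit.

\section{Applications}
\label{sec:app}

We discuss the absorption rate in \S\ref{ssec:abs}, superradiance in \S\ref{ssec:sr}, and the Green function in \S\ref{ssec:green}.
From now on $\lambda$ is an angular eigenvalue.

\subsection{Reflection and absorption rates}
\label{ssec:abs}

Setting $\nu=\lb$ in \eqref{main} gives a formula with no unknown quantity, and we can bound its error.
At $\eta=0,\pi$ we have $\pR\ge\sqrt\nu$, and every point of the circle is within $\tau_0/4$ of one of these two points.
By \eqref{key1}, $\pR\ge\sqrt\nu\,e^{-\sqrt v\,\tau_0/4}$ everywhere.
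Moreover $d\Sigma/d\nu=\re\oint d\tau/(2p)$ and $|d\ln|\mT_s^{\rm cl}|/d\Sigma|\le1$.
Under the hypothesis of the theorem, it follows that
\be \label{err}
\Big|\ln\frac{\mT_s}{\mT_s^{\rm cl}(\lb)}\Big|\le\frac{c_+v\,\tau_0\,e^{\sqrt v\,\tau_0/4}}{2\sqrt{\nu_-}} .
\ee
The numerator depends only on the black hole and the spin.
The relative error is thus $O(\lb^{-1/2})$ uniformly in $\omega$, $m$ and $e$.
This includes modes arbitrarily close to the thresholds $\omega_+$ and $\omega_c$, and modes with $\nu_-$ at the top of the barrier.

The theorem also turns Kemble's barrier formula~\cite{Kemble} into an inequality.
Consider a boson with $\beta_+\beta_c>0$, and write $\beta=|\beta_+|+|\beta_c|$ and $I=I(\nu_-)$.
Then $N_s\le\cosh\beta-1$, and
\be
\cosh(\beta+2I)+\cosh\beta-(1+e^{2I})(\cosh\beta-1)=1+e^{2I}-e^{-\beta}\sinh2I>0 .
\ee
Hence
\be
\mT_s<\frac1{1+e^{2I(\nu_-)}} .
\ee

For the scalar field, one of the bounds needs no barrier.
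The number $\max(\nu_+,\nu_{\rm out})$ is always admissible by \eqref{cases} and \eqref{num}.
Equations~\eqref{TD} and \eqref{up} therefore give
\be
|\mT_0|\ge\big|\mT_0^{\rm cl}\big(\max(\nu_+,\nu_{\rm out})\big)\big|
\ee
for every scalar mode with $\beta_+\beta_c\ne0$.

\subsection{Superradiant scattering}
\label{ssec:sr}

A boson is superradiant when $\beta_+\beta_c<0$.
In that case $J$ has a zero in the exterior, so $\nu_{\rm out}=0$.
By \eqref{num}, the theorem applies to every superradiant scalar mode.
The amplification factor $Z=\mR_s-1=-\mT_s$ is
\be \label{Z}
Z=\frac{\sinh|\beta_+|}{\cosh\big(|\beta_+|+I(\nu)\big)}\,\frac{\sinh|\beta_c|}{\cosh\big(|\beta_c|+I(\nu)\big)},\qquad \nu_-\le\nu\le\nu_+ .
\ee
Since $I(\nu)\ge I(\nu_-)>0$, we obtain
\be \label{Zbound}
Z<\tanh\frac{|\omega-\omega_+|}{2T_+}\,\tanh\frac{|\omega-\omega_c|}{2T_c}<1,\qquad Z<e^{-2I(\nu_-)} .
\ee
Thus no subextremal KNdS black hole amplifies a conformally coupled scalar wave by $100\%$, whatever the charge of the field.

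The constant $1$ in \eqref{Zbound} is optimal.
Fix a black hole with $a=0$ and $Q\ne0$, and a radius $r_0\in(r_+,r'_+)$.
Take $\ell=0$ and $\omega=eQ/r_0$, so that $J=eQ\,r(r-r_0)/r_0$, and let $|e|\to\infty$.
Then $|\beta_+|$ and $|\beta_c|$ grow linearly in $|e|$.
The barrier shrinks to $r_0$, and $I(\nu)\simeq\pi\nu/(2|eQ|)$.
Equation~\eqref{Z} gives
\be
1-Z\simeq\frac{\pi\nu}{|eQ|}\to0,\qquad \nu_-\le\nu\le\nu_+ .
\ee
For comparison, inserting the Langer value $\nu=\frac14$ gives $0.785/|eQ|$.
Brito, Cardoso and Pani found $1-Z\simeq0.8/|eQ|$ numerically for the Reissner-Nordstr\"om black hole~\cite{BCP}.
The bound relies on the conformal coupling: for minimal coupling, resonant amplification above $100\%$ has been reported on Reissner-Nordstr\"om-de Sitter~\cite{MDK}.

For electromagnetic and gravitational waves on Kerr-de Sitter, case (ii) of \eqref{cases} shows that \eqref{Z} and \eqref{Zbound} hold whenever $\lb>2s^2v$.
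An amplification of $100\%$ or more, or a real zero of $C_{22}$ in the superradiant range, can therefore occur only for $\lb\le2s^2v$.
Some restriction of this kind is to be expected, since the $\ell=m=2$ gravitational wave is amplified by about $138\%$ on a nearly extremal Kerr black hole~\cite{TP}.

\subsection{Green function}
\label{ssec:green}

Each partial wave in the Green function of \cite{MN} is divided by a Wronskian.
For $s=0$ it is
\be
\mW=\Delta\,(R_{02}R_{11}'-R_{02}'R_{11})=2iJ(r'_+)\,C_{22}.
\ee
Here $\det C=J(r_+)/J(r'_+)$ and $C_{11}=C_{22}^*$, so that $|\mW|^2=4J(r_+)J(r'_+)/\mT_0$.
With \eqref{TD} this becomes
\be \label{Wid}
|\mW|^2=\frac{|\Delta'(r_+)\Delta'(r'_+)|}{2\pi^2}\,\frac{\beta_+\beta_c}{\sinh\beta_+\sinh\beta_c}\,\big[D+\cosh(\beta_++\beta_c)\big].
\ee
Both sides are continuous in $\omega$ at fixed $\lambda$, so \eqref{Wid} also holds at the thresholds.

If $\beta_+\beta_c>0$, then $0<\mT_0\le1$ because $\mR_0\ge0$, and so $|\mW|^2\ge4J(r_+)J(r'_+)>0$.
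If $\beta_+\beta_c\le0$, then $\nu_{\rm out}=0$ and \eqref{low} applies.
The bracket in \eqref{Wid} is then at least $2\cosh\beta_+\cosh\beta_c$.
Using $\beta\coth\beta\ge1$, we find
\be \label{Wbound}
|\mW|\ge\frac1\pi\sqrt{|\Delta'(r_+)\Delta'(r'_+)|}\qquad(\beta_+\beta_c\le0).
\ee
Every partial wave of the scalar Green function is therefore finite at every real frequency.
For $Q=0$, the statement $\mW\ne0$ is contained in Hintz's theorem~\cite{Hintz}.
Equation~\eqref{Wbound} extends it to charged fields on charged black holes, with an explicit constant that is independent of $\omega$, $\ell$, $m$ and $e$.

\section{Conclusion}
\label{sec:con}

We have reduced the exact Heun-function expression for the absorption rate of a KNdS black hole to the closed formula \eqref{main}, for modes with a potential barrier.
The Heun functions enter only through the position of $\nu$ in an explicit interval of bounded length.
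The proof rests on the inequalities \eqref{key1} and \eqref{key2} for the classical momentum on a circle around the two horizons.
The formula gives two-sided bounds on the greybody factor and the uniform error estimate \eqref{err}.
For the charged conformally coupled scalar, it shows that superradiant amplification is below $100\%$, that this constant is sharp, and that the denominators in the formulae of \cite{MN} have no real zeros.

The result has limits.
It concerns real frequencies and rates, so it says nothing about growing modes or the phase of the S-matrix.
It locates $\nu$ but does not determine it.
Above the barrier we have only a lower bound, for $s=0$, and for nonzero spin the modes with $\lb\le2s^2v$ are not covered.
These include the lowest electromagnetic and gravitational multipoles of rapidly rotating black holes, and we have not determined their largest amplification for $\Lambda>0$.

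\end{document}
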